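\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{A\arabic{ass}}
\newtheorem*{rems}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\hM}{\widehat{\mathbb M}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

\title{Optimal confidence sets for persistence diagrams of manifolds}
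\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ points drawn from a closed $d$-manifold with reach at least $\tau$, and we want a confidence set for the persistence diagram of the manifold. The subsampling method of Fasy et al.\ (2014) is valid asymptotically, and its radius is at least of order $n^{-1/d}$. We construct a set that covers with certainty as soon as the sample meets every component of the manifold. Its radius is at most $(1+o_P(1))(16\tau)^{-1}(\log n/(\rho n))^{2/d}$, where $\rho$ measures the minimum of the density and need not be known. We prove that no honest confidence set, at any level, improves on this rate or on the constant $1/16$. We also obtain the exact minimax constant for estimating the manifold in Hausdorff distance, and we show that the logarithm is needed for estimating its diagram.
\end{abstract}

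\noindent\textit{Keywords:} persistent homology, honest confidence set, reach, exact minimax constant.

\section{Introduction}

A persistence diagram records the scales at which the holes of a set appear and disappear as the set is thickened. When the set is known only through a sample, we need to say how far an estimated diagram can be from the true one. A confidence ball in the bottleneck distance does this. Its radius determines which features can be declared real, so a smaller radius means that more features are detected.

\citet{fasy} constructed such balls for a sample $\cS_n$ from a manifold $\M$. Their main result (their Theorem~3) takes subsamples of size $b=o(n/\log n)$ and produces a radius $c_b$ with
\[
\PP\bigl(W_\infty(\cP(\cS_n),\cP(\M))>c_b\bigr)\le \PP\bigl(\HH(\cS_n,\M)>c_b\bigr)\le \alpha+O\bigl((b/n)^{1/4}\bigr).
\]
Here $\cP$ is the diagram, $W_\infty$ is the bottleneck distance and $\HH$ is the Hausdorff distance. They conjectured that the conservative bias of this radius can be removed, and they asked about power and minimax bounds.

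Even an unbiased bound on $\HH(\cS_n,\M)$ is at least of order $n^{-1/d}$. We therefore move the center of the ball. We build from the sample a set $\hM$ and a number $\hat c$ such that $\HH(\hM,\M)\le\hat c$ is a deterministic fact. Randomness affects only the size of $\hat c$, which is asymptotically at most
\begin{equation}\label{eq:rn}
r_n=\frac1{16\tau}\Bigl(\frac{\log n}{\rho n}\Bigr)^{2/d}.
\end{equation}

\subsection*{Goals}
Our first goal is a confidence set that is valid for every $n$, requires no knowledge of the density, and has radius $r_n$ (Theorems~\ref{thm:cover} and~\ref{thm:radius}). Our second goal is to prove that $r_n$ is optimal, constant included, for every level and all $1\le d<D$, where $D$ is the ambient dimension (Theorem~\ref{thm:lower}). The construction uses $d$ and a lower bound on the reach. Both can be estimated, and then the method works under the hypotheses of \citet{fasy} with no geometric input (Corollary~\ref{cor:free}).

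One constant remains open. If $\rho$ is \emph{known} to the statistician, our bounds for the diagram match only up to a factor $\min\{2,4^{1/d}\}$. Our bounds for the manifold are exact in that case too.

\subsection*{Related work}
Limit laws and confidence bounds for $\HH(\cS_n,\M)$ under uniform sampling are given by \citet{penrose} and \citet{louhichi}. \citet{choi} gives finite-sample support certificates when lower mass constants are supplied. \citet{pegoraro} apply subsampling to Reeb graphs and note that it is very conservative. All of these bounds are at least of the order of the spacing of the sample.

The faster rate $(\log n/n)^{2/d}$ is known for \emph{estimating} $\M$, and hence its diagram. The upper bound is due to \citet{genovese}, and the matching lower bound for the Hausdorff loss to \citet{kimzhou}. Explicit estimators use tangent planes \citep{al18,al19} or local convex hulls \citep{divol}. Divol's estimator is adaptive, and his method also estimates $\HH(\cS_n,\M)$. In these results the upper and lower constants do not match. For the diagram, the best lower bound we know has order $n^{-2/d}$ \citep[Section~4.2 of the preprint]{chazal}. \citet{arnal} show that the large coordinates of $\cP(\cS_n)$ already have quadratic accuracy.

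Our estimator combines tangent planes with local convex hulls. For a sample with covering radius $\eps$, either device alone has error about $\eps^2/(2\tau)$ \citep{attali,divol}. The combination has error $\eps^2/(4\tau)$. The midpoint construction behind this gain appears in the $C^{1,1}$ extension theorem of \citet{wells}. Comparing a sample with flat discs, as we do to select the scale, is in the spirit of \citet{fefferman}. Our lower bounds follow \citet{kimzhou} in using many small bumps, and \citet{low} in using indistinguishable mixtures. The additional task is to make a single unobserved bump change the diagram.

\subsection*{Outline}
Section~\ref{sec:background} collects the facts we use about diagrams and reach. Section~\ref{sec:model} gives the model, and Section~\ref{sec:sets} gives the method and the results. All proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} lists open problems.

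\subsection*{Notation}
We write $d_K$ for the distance function to $K$ and $K^r=\{d_K\le r\}$. The ball with center $x$ and radius $r$ is $B(x,r)$. The volume of the unit ball of $\R^d$ is $\omega_d$, and $\vol$ is $d$-dimensional Hausdorff measure. The tangent space of $\M$ at $x$ is $T_x$. The orthogonal projection onto it is $\pi_x$, and $\pi_x^\perp=I-\pi_x$. The smallest singular value of a matrix $V$ is $s_{\min}(V)$.

\section{Background on persistent homology}\label{sec:background}

\subsection{Stability}
For compact $K\subset\R^D$, let $\cP(K)$ be the persistence diagram of the filtration $(K^r)_{r\ge0}$, with coefficients in $\mathbb Z/2$. The bottleneck distance matches points of the same homological degree. The stability theorem \citep{cohen,structure} says that
\begin{equation}\label{eq:stab}
W_\infty(\cP(K),\cP(K'))\le\HH(K,K').
\end{equation}
Let $\rk_K(r,r')$ be the rank of $H_d(K^r)\to H_d(K^{r'})$. It counts the bars of degree $d$ that contain $[r,r']$. Hence, for $r+\theta\le r'-\theta$,
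\begin{equation}\label{eq:rank}
W_\infty(\cP(K),\cP(K'))<\theta\quad\Longrightarrow\quad \rk_K(r,r')\le\rk_{K'}(r+\theta,r'-\theta).
\end{equation}

\subsection{Reach}
By \citet[Theorem~4.18]{federer}, a compact $C^1$ submanifold $\M$ without boundary has reach at least $\tau$ if and only if
\begin{equation}\label{eq:fed}
|\pi_x^\perp(y-x)|\le\frac{|y-x|^2}{2\tau}\qquad\text{for all }x,y\in\M.
\end{equation}
Equivalently, $\M$ misses the open ball $B(x+\tau\nu,\tau)$ for every unit normal $\nu$ at every $x\in\M$.

\section{Statistical model}\label{sec:model}

The sample $\cS_n=\{X_1,\dots,X_n\}$ is drawn independently from a law $P$ with support $\M$. As in \citet{fasy}, we measure the minimum density by
\[
\rho(P)=\liminf_{t\to0}\ \inf_{x\in\M}\frac{P(B(x,t/2))}{t^d}.
\]

\begin{ass}\label{A1}
$\M\subset\R^D$ is a compact $C^1$ submanifold without boundary, of dimension $1\le d<D$, with $\reach(\M)\ge\tau>0$.
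\end{ass}

\begin{ass}\label{A2}
$\rho(P)\ge\rho>0$.
\end{ass}

Let $\cQ(\tau,\rho)$ be the class of laws with connected support that satisfy both assumptions, and let $\cQ(\tau)=\bigcup_{\rho>0}\cQ(\tau,\rho)$. Put $f=2^d\rho/\omega_d$.

\begin{rems}
Under \ref{A1}, Assumption~\ref{A2} is equivalent to $P\ge f\vol|_\M$; see Section~\ref{sec:geom}. The density need not be continuous or bounded, and we do not use the differentiability assumption of \citet{fasy}. For lower bounds we suppose that
\begin{equation}\label{eq:range}
f\,\vol(\tau\mathbb S^d)<1.
\end{equation}
This is the whole nondegenerate range. Among smooth closed manifolds with reach at least $\tau$, the round sphere $\tau\mathbb S^d$ is the unique minimizer of volume; see \citet{almgren} and \citet[Section~2]{divol}.
\end{rems}

\section{Confidence sets}\label{sec:sets}

\subsection{The method}
The construction has three steps. Ties are broken by any fixed rule.

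\emph{Step 1: planes.} For $x\in\cS_n$, consider all $x_1,\dots,x_d\in\cS_n$ such that $V=[x_1-x,\dots,x_d-x]$ has rank $d$, and set
\begin{equation}\label{eq:gamma}
\gamma(x)=\min\frac{(\sum_k|x_k-x|^4)^{1/2}}{s_{\min}(V)},
\end{equation}
with $\min\varnothing=\infty$. Let $\widehat T_x$ be the column space of a minimizing $V$, and let $\hat\pi_x$ be the projection onto it. A small value of $\gamma(x)$ certifies that $\widehat T_x$ is accurate.

\emph{Step 2: scale.} Let $A_\delta=\{x\in\cS_n:\gamma(x)\le\delta\}$. Call a pair $(h,\delta)$ of positive numbers \emph{admissible} if $d_{A_\delta}\le h$ on $\cS_n$ and on each of the discs
\[
\{x+v: v\in\widehat T_x,\ |v|\le2h\},\qquad x\in A_\delta.
\]
Choose an admissible pair that minimizes $t=h+\delta$, and put $A=A_\delta$. If there is no admissible pair, put $t=\infty$. Otherwise the minimum exists: only finitely many values of $\delta$ matter, and for each of them the admissible $h$ form a closed set bounded away from $0$.

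\emph{Step 3: center and radius.} Suppose that $t\le\tau/100$. Let $\hM$ be the set of all averages $\bar y=\sum_{x\in A}\lambda_xy_x$, where $\lambda$ is a probability vector, $y_x\in x+\widehat T_x$, $|y_x-x|\le h$, and
\begin{equation}\label{eq:cost}
\sum_{x\in A}\lambda_x\bigl(|y_x-x|^2+|y_x-\bar y|^2\bigr)\le\frac{h^2}2\Bigl(1+\frac{9t}\tau\Bigr).
\end{equation}
This set is compact. Put
\[
\hat c=\frac{t^2}{4\tau}\Bigl(1+\frac{10t}\tau\Bigr).
\]
If $t>\tau/100$, put $\hM=\cS_n$ and $\hat c=\infty$. The confidence set is the bottleneck ball with center $\cP(\hM)$ and radius $\hat c$.

\begin{theorem}\label{thm:cover}
Assume \ref{A1}. If the finite set $\cS_n\subset\M$ meets every connected component of $\M$, then
\begin{equation}\label{eq:cover}
W_\infty(\cP(\hM),\cP(\M))\le\HH(\hM,\M)\le\hat c.
\end{equation}
For connected $\M$, the coverage is therefore one for every $n$ and every $P$. For general $\M$, under \ref{A2}, the probability that \eqref{eq:cover} fails is at most $m_0^{-1}e^{-nm_0}$, where $m_0=2^d\rho\tau^d$.
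\end{theorem}

\subsection{The radius}
Let $\eps_n=\frac12(\log n/(\rho n))^{1/d}$, so that $r_n=\eps_n^2/(4\tau)$.

\begin{theorem}\label{thm:radius}
For each $\eta\in(0,1)$ there are $c,C>0$, depending only on $d$ and $\eta$, such that under \ref{A1} and \ref{A2},
\begin{equation}\label{eq:tail}
\PP\bigl(t>(1+\eta)u\bigr)\le\frac{C}{\rho u^d}\exp(-2^d\rho nu^d),\qquad 0<u\le c\tau.
\end{equation}
Consequently $\PP(\hat c>(1+\eta)r_n)\to0$ for each $\eta>0$, uniformly over all such $P$ and all $D$.
\end{theorem}

\begin{rems}
Under \eqref{eq:cover}, each bar of $\cP(\hM)$ longer than $2\hat c$ is matched to a true feature. Each true bar longer than $4\hat c$ is detected in this way.

One may prefer to keep the center $\cP(\cS_n)$. Then $\hat c'=\HH(\cS_n,\hM)+\hat c$ satisfies
\[
\HH(\cS_n,\M)\le\hat c'\le\HH(\cS_n,\M)+2\hat c .
\]
For fixed $\M$, a volume argument shows that $\HH(\cS_n,\M)$ is at least a constant times $n^{-1/d}$. So $\hat c'/\HH(\cS_n,\M)\to1$ in probability, and this valid radius is free of the bias of subsampling.
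\end{rems}

\begin{example}
For the uniform law on the unit sphere of $\R^3$ we have $\tau=1$ and $\rho=1/16$. Any valid bound on $\HH(\cS_n,\M)$ is at least of order $n^{-1/2}$, while $r_n=(\log n)/n$.
\end{example}

\subsection{Lower bounds}
Fix $\alpha\in[0,1)$. A sequence of confidence sets $\cC_n$ is \emph{honest} over a class $\cQ$ if
\[
\liminf_{n\to\infty}\ \inf_{P\in\cQ}\PP(\cC_n\text{ contains the target})\ge1-\alpha.
\]
The sets need not be balls, so we measure them by their diameter. Our set is honest over $\cQ(\tau)$ and has diameter at most $2\hat c$. Put $\kappa_d=\max\{1/2,\,4^{-1/d}\}$.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:range}. For every $\eta>0$,
\[
\liminf_{n\to\infty}\ \sup_{P\in\cQ(\tau,\rho)}\PP\bigl(\diam\cC_n\ge(1-\eta)\,2\kappa r_n\bigr)\ge1-\alpha
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] The target is $\cP(\M)$, the sets are honest over $\cQ(\tau)$, and $\kappa=1$.
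\item[(b)] The target is $\M$ with the Hausdorff metric, the sets are honest over $\cQ(\tau,\rho)$, and $\kappa=1$.
\item[(c)] The target is $\cP(\M)$, the sets are honest over $\cQ(\tau,\rho)$, and $\kappa=\kappa_d$.
\end{enumerate}
\end{theorem}

Case (a) is the situation of a statistician who knows only that $\rho(P)>0$. It shows that our set is asymptotically optimal for all $\rho$ at once, and that nothing is gained by lowering the level. In cases (b) and (c) the competitor may use $\rho$. Since $\kappa_d\to1$, even that knowledge does not allow a smaller constant valid for all $d$.

\begin{corollary}\label{cor:minimax}
Assume \eqref{eq:range}. With infima over all estimators and suprema over $\cQ(\tau,\rho)$,
\[
\inf\sup\E\,\HH(\widetilde\M,\M)=(1+o(1))\,r_n
\]
and
\[
(\kappa_d-o(1))\,r_n\le\inf\sup\E\,W_\infty(\widetilde\cP,\cP(\M))\le(1+o(1))\,r_n .
\]
The upper bounds are attained by $\hM$ and $\cP(\hM)$.
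\end{corollary}

\subsection{Unknown reach and dimension}
Steps 1 and 2 do not involve $\tau$. Following \citet{aamari}, we estimate the reach through \eqref{eq:fed}, here with a correction for the error in the planes:
\[
\hat\tau=\min_{x,y\in A,\ x\ne y}\frac{|y-x|\,(|y-x|+\delta)}{2\,|\hat\pi_x^\perp(y-x)|}.
\]
Let $\gamma_k(x)$ be \eqref{eq:gamma} computed with $k$ points in place of $d$. Let $\hat d$ be the largest $k<D$ such that $\min_x\gamma_k(x)\le1/\log n$. If any of these quantities is undefined or infinite, we report $\hat c=\infty$.

\begin{corollary}\label{cor:free}
Fix $\eta\in(0,1)$ and a law $P$ satisfying \ref{A1} and \ref{A2}. Run Step~3 with $(1-\eta)\hat\tau$ in place of $\tau$. Then \eqref{eq:cover} fails with probability $O(e^{-cn})$ for some $c>0$, and
\[
\hat c\le\frac{1+o_P(1)}{1-\eta}\,r_n,
\]
where $r_n$ is evaluated at $\tau=\reach(\M)$. If $d$ is also replaced by $\hat d$, the same holds with failure probability $O(\exp\{-cn/(\log n)^d\})$.
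\end{corollary}

\section{Proofs}\label{sec:proofs}

By scaling we take $\tau=1$, except in the proofs of the corollaries.

\subsection{Geometric lemmas}\label{sec:geom}
Let $\beta(r)=1-\sqrt{1-r^2}$, so that $\beta(r)\le\frac12r^2(1+r^2)$ on $[0,1]$. For $p\in\M$ let
\[
U_p=\{q\in\M:|\pi_p(q-p)|<1,\ |\pi_p^\perp(q-p)|<1\}.
\]
The first lemma is standard. We include a proof that uses only \eqref{eq:fed}.

\begin{lemma}\label{lem:geom}
(i) Each $q\in U_p$ satisfies $|\pi_p^\perp(q-p)|\le\beta(|\pi_p(q-p)|)$. The map $q\mapsto\pi_p(q-p)$ sends $U_p$ onto the open unit disc of $T_p$. The preimage of a Borel subset $E$ of this disc has volume at least $\vol(E)$.

(ii) If $x,p\in\M$ and $v\in T_x$, then $|\pi_p^\perp v|\le4|x-p|\,|v|$.
\end{lemma}

\begin{proof}
(i) Write $q-p=v+w$ with $v\in T_p$ and $w\perp T_p$. Then \eqref{eq:fed} reads $(1-|w|)^2\ge1-|v|^2$. So $|v|<1$ and $|w|\le1$ imply $|w|\le\beta(|v|)<1$. It follows that $q\mapsto v$ is a proper map from the $d$-manifold $U_p$ to the open disc. The only preimage of $0$ is $p$, where the map is a local diffeomorphism. Hence its degree modulo~2 is one, and it is onto. The volume bound holds because the map is 1-Lipschitz.

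(ii) We may assume that $|v|=1$ and $0<s=|x-p|\le1/4$. By (i) there is $q\in\M$ with $|q-x-sv|\le\beta(s)\le0.6s^2$. Then $|q-p|\le2.15s$, and \eqref{eq:fed} gives
\[
s|\pi_p^\perp v|\le|\pi_p^\perp(q-p)|+|\pi_p^\perp(x-p)|+\beta(s)\le4s^2.\qedhere
\]
\end{proof}

By (i), $\vol(\M\cap B(p,r+\beta(r)))\ge\omega_dr^d$ for $r<1$. So $P\ge f\vol|_\M$ implies \ref{A2}. The converse follows from the differentiation theorem for measures, since $\vol(\M\cap B(p,r))\sim\omega_dr^d$ as $r\to0$.

\begin{lemma}\label{lem:net}
(i) If $\gamma(x)<\infty$, then $\|\hat\pi_x-\pi_x\|\le\gamma(x)/2$. Moreover, for $v\in\widehat T_x$ with $|v|<1$,
\[
d_\M(x+v)\le\beta(|v|)+\gamma(x)|v|/2 .
\]
(ii) If $\cS_n$ meets every component of $\M$ and $t<1/2$, then $d_A\le h(1+2t)$ on $\M$.
\end{lemma}

\begin{proof}
(i) A unit vector of $\widehat T_x$ has the form $Va$ with $|a|\le1/s_{\min}(V)$. By \eqref{eq:fed} and the Cauchy--Schwarz inequality,
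\begin{equation}\label{eq:angle}
|\pi_x^\perp Va|\le\tfrac12\sum_k|a_k|\,|x_k-x|^2\le\gamma(x)/2 .
\end{equation}
For subspaces of equal dimension, $\|\hat\pi_x-\pi_x\|=\|\pi_x^\perp\hat\pi_x\|$. This proves the first claim. The second follows by applying Lemma~\ref{lem:geom}(i) to $\pi_xv$.

(ii) Suppose that $p\in\M$ and $x\in A$ satisfy $|p-x|<2h$. Put $v=\hat\pi_x(p-x)$. By (i) and \eqref{eq:fed}, $|p-x-v|\le2h^2+\delta h\le2ht$. By admissibility, $d_A(x+v)\le h$. Hence $d_A(p)\le h(1+2t)<2h$. The set $\{p\in\M:d_A(p)<2h\}$ therefore equals $\{p\in\M:d_A(p)\le h(1+2t)\}$, so it is open and closed in $\M$. It contains $\cS_n$, so it is all of $\M$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume that $t\le1/100$.

\emph{Every point of $\hM$ is close to $\M$.} Let $\bar y=\sum\lambda_xy_x\in\hM$ and $r=d_\M(\bar y)$, and suppose that $r>0$. By \eqref{eq:cost} and the Cauchy--Schwarz inequality, $r\le\sum\lambda_x|\bar y-x|\le1.05t$. Write $\bar y=p+r\nu$, where $p$ is the nearest point of $\M$ and $\nu$ is a unit normal at $p$. Since $\M$ misses the open ball $B(p+\nu,1)$, every $y\in\R^D$ satisfies
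\[
d_\M(y)\ge1-|y-p-\nu|\ge\tfrac12(1-|y-p-\nu|^2).
\]
Average this over the points $y_x$, and use $|\bar y-p-\nu|=1-r$. Together with Lemma~\ref{lem:net}(i) and \eqref{eq:cost}, this gives
\begin{align*}
r-\frac{r^2}2&\le\sum\lambda_x\Bigl(d_\M(y_x)+\tfrac12|y_x-\bar y|^2\Bigr)\\
&\le\frac{1+t^2}2\cdot\frac{h^2}2(1+9t)+\frac{\delta h}2
\le\frac{t^2}4(1+t^2)(1+9t).
\end{align*}
Since $(1-r/2)^{-1}\le1+0.53t$, we obtain $r\le\frac14t^2(1+10t)=\hat c$.

\emph{Every point of $\M$ is close to $\hM$.} Take this point to be the origin, and write $T=T_0$ and $\pi=\pi_0$. Put $\eps=h(1+2t)\le1.02t$. By Lemma~\ref{lem:net}(ii), $d_A\le\eps$ on $\M$. Let $A'=\{x\in A:|x|\le3\eps\}$ and $a_x=\pi x$. Choose a probability vector $\lambda$ on $A'$ that minimizes
\[
\Phi(\lambda)=|\bar a|^2+\sum\lambda_x|a_x|^2,\qquad \bar a=\sum\lambda_xa_x .
\]
A point mass at some $x$ with $|x|\le\eps$ shows that $2|\bar a|^2\le\Phi\le2\eps^2$. By Lemma~\ref{lem:geom}(i), there is then $q\in\M$ with $\pi q=-\bar a$ and $|q|\le2\eps$. Some $x\in A$ is within $\eps$ of $q$. This $x$ belongs to $A'$ and has $|a_x+\bar a|\le\eps$.

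Now $\partial\Phi/\partial\lambda_x=|a_x+\bar a|^2-|\bar a|^2$. By optimality, every $x$ with $\lambda_x>0$ minimizes $|a_x+\bar a|$ over $A'$, and so has $|a_x+\bar a|\le\eps$. Put $z_x=(a_x-\bar a)/2$. On the support of $\lambda$ we get
\begin{equation}\label{eq:mid}
\sum\lambda_xz_x=0,\qquad |z_x-a_x|\le\frac\eps2,\qquad \sum\lambda_x|z_x|^2\le\frac{\eps^2}4 .
\end{equation}
The last bound holds because the variance of the $a_x$ is at most their mean squared distance to $-\bar a$.

We lift these points to the estimated planes. By Lemmas~\ref{lem:geom}(ii) and~\ref{lem:net}(i), each $v\in\widehat T_x$ with $x\in A'$ satisfies
\[
|\pi^\perp v|\le(\delta/2+12\eps)|v|\le13t|v| .
\]
Hence $\pi$ maps $\widehat T_x$ bijectively onto $T$. Let $v_x\in\widehat T_x$ satisfy $\pi v_x=z_x-a_x$, and put $y_x=x+v_x$. Then
\[
|v_x|\le0.51\eps\le h,\qquad|\pi^\perp v_x|\le7t\eps,\qquad|\pi^\perp y_x|\le\tfrac92\eps^2+7t\eps\le12t\eps .
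\]
By \eqref{eq:mid}, the tangential part of the sum in \eqref{eq:cost} is at most $\eps^2/2$. The normal part is at most $(49+144)t^2\eps^2$. So the sum is at most
\[
\frac{\eps^2}2(1+400t^2)\le\frac{h^2}2(1+2t)^2(1+4t)\le\frac{h^2}2(1+9t),
\]
and $\bar y\in\hM$. Finally, $\pi\bar y=0$ and $|\bar y|<1$, so the origin is the point of $\M$ nearest to $\bar y$. The first part of the proof gives $|\bar y|\le\hat c$.

Thus $\HH(\hM,\M)\le\hat c$, and \eqref{eq:stab} yields \eqref{eq:cover}. Each component of $\M$ itself satisfies \eqref{eq:fed}. By Lemma~\ref{lem:geom}(i), it has mass at least $f\omega_d=m_0$ under \ref{A2}. There are at most $1/m_0$ components, and each is missed with probability at most $e^{-nm_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
We prove \eqref{eq:tail} with $1+5\eta$ in place of $1+\eta$, for $\eta<1/5$. We choose a large integer $m$, then a small $\zeta>0$, then a small $c>0$, all depending only on $d$ and $\eta$. Put $s=\zeta u$.

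Fix $p\in\M$. Tile $T_p$ by \emph{blocks}, which are cubes of side $ms$, and split each block into $m^d$ \emph{cells} of side $s$. Keep the blocks contained in the disc of radius $(1+\eta)u$. For small $\zeta$ they cover the disc of radius $(1+\eta/2)u$. Project the sample points of $U_p$ by $q\mapsto\pi_p(q-p)$. Those that fall in a kept block are within $(1+\eta)u+\beta(2u)\le(1+2\eta)u$ of $p$.

Suppose first that, in some kept block, the projected points do not all lie within $s$ of one affine hyperplane of $T_p$. Then we can choose sample points $x_0,\dots,x_d$ over this block, each projecting at distance more than $s$ from the affine span of the earlier projections. For $V=[x_1-x_0,\dots,x_d-x_0]$ we have $|\det\pi_pV|\ge s^d$ and $\|\pi_pV\|\le dms$. Therefore
\[
s_{\min}(V)\ge s_{\min}(\pi_pV)\ge s/(dm)^{d-1}.
\]
Also $|x_k-x_0|\le\sqrt d\,ms+2\beta(2u)\le2\sqrt d\,ms$ for small $c$. So $\gamma(x_0)\le4(dm)^{d+1}s\le\eta u$ for small $\zeta$.

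Otherwise, the occupied cells of each kept block lie in a slab of half-width $(1+\sqrt d)s$. They then fill at most a fraction $C_d/m$ of the block, where $C_d$ depends only on $d$. Choose $m$ so that $(1-C_d/m)(1+\eta/2)^d\ge1$. The empty cells then have total volume at least $\omega_du^d$. By Lemma~\ref{lem:geom}(i), a given union of cells with at least this volume is empty with probability at most $\exp(-nf\omega_du^d)$. The number of such unions is bounded in terms of $d$ and $\eta$. With $\delta=\eta u$, we conclude that
\[
\PP\bigl(d_{A_\delta}(p)>(1+2\eta)u\bigr)\le C\exp(-2^d\rho nu^d).
\]

Apply this to each point of a maximal $\eta u$-separated subset of $\M$. The open balls of radius $\eta u/2$ around these points are disjoint, and each has mass at least $f\omega_d(\eta u/4)^d$. So there are at most $C/(\rho u^d)$ points. Outside an event with the probability stated in \eqref{eq:tail}, we thus have $d_{A_\delta}\le(1+3\eta)u$ on $\M$.

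Put $h=(1+4\eta)u$. By Lemma~\ref{lem:net}(i), each disc in Step~2 lies within $\beta(2h)+\delta h\le\eta u$ of $\M$, for small $c$. Hence $(h,\delta)$ is admissible and $t\le(1+5\eta)u$. This proves \eqref{eq:tail}. At $u=\eps_n$ its right side is $O(1/\log n)$, which gives the last claim.
\end{proof}

\subsection{A family of hypersurfaces}\label{sec:family}
We work in $\R^d\times\R\subset\R^D$. Enlarging the ambient space does not affect \eqref{eq:fed}. It does not affect diagrams either, since the offsets deformation retract onto their intersections with $\R^{d+1}$, compatibly with inclusions.

Fix a small $\eta\le1/20$ and put $R=1+\eta$. We use two scales $\epsilon,\ell\to0$, specified later. Statements are for large $n$, and all error terms are uniform over the family.

\emph{Profiles.} Let $a=1+1/R$ and $b=(1-1/R)/2$. On $[0,1]$ define
\[
\phi_0(s)=\tfrac a2(s-\tfrac12)_+^2,\qquad \phi_1(s)=-\tfrac a4+\tfrac a2s^2-\tfrac a2(s-\tfrac12)_+^2 .
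\]
At $s=1$ both have value $a/8$ and slope $a/2$. Extend both by the same nonnegative function, which has second derivative $-b$ and then $+b$, and which reaches $0$ with slope $0$ at some $L=L(\eta)$. Set both equal to $0$ beyond $L$. Then each $\phi_i$ is $C^1$, with $\phi_i'(0)=0$ and $-b\le\phi_i''\le a$. Moreover $\phi_0\ge0$ and $\min\phi_1=\phi_1(0)=-a/4$.

We require $\ell\ge L\epsilon/\eta$, and we put
\[
w=a\epsilon^2/4\le\eta^2\ell^2/2 .
\]
Let $\psi$ be the $C^1$ function that equals $\sqrt{R^2-s^2}$ on $[0,\ell]$, is quadratic on $[\ell,2\ell]$, and equals a constant $R_0$ on $[2\ell,\infty)$. It is nonincreasing, and it is convex on $[\ell,\infty)$. We have
\begin{equation}\label{eq:psi}
\psi(s)^2+s^2\ge R^2,\qquad R_0\le\psi(\ell)\le R-\ell^2/3\le R-4w,\qquad R_0\to R .
\end{equation}

\emph{The surfaces.} Let $K_r$ be the closed $r$-neighborhood of the flat disc $\{(x,0):|x|\le\eta\}$ in $\R^{d+1}$. Its boundary consists of two flat faces and a rim. Choose \emph{caps}, with centers $x_1,\dots,x_J\in\R^d$ such that $|x_j|\le\eta/4$ and $|x_i-x_j|\ge5\ell$ for $i\ne j$. In cap $j$ choose \emph{sites} $\xi$ such that the discs $B(\xi,L\epsilon)$ are disjoint and lie in $B(x_j,\eta\ell)$.

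A configuration $\sigma$ gives each site a state $\sigma_+(\xi)\in\{0,1\}$ on the top face and a state $\sigma_-(\xi)\in\{0,1\}$ on the bottom face. Put
\[
F_\pm(x)=\psi\bigl(\min_j|x-x_j|\bigr)+\epsilon^2\sum_\xi\phi_{\sigma_\pm(\xi)}\bigl(|x-\xi|/\epsilon\bigr).
\]
Let $\M_\sigma$ be $\partial K_{R_0}$ with its faces replaced by the graphs of $F_+$ and $-F_-$. It is a semialgebraic $C^1$ hypersurface, homeomorphic to a sphere. We have $F_\pm\ge R_0$ everywhere and $F_\pm=R_0$ for $|x|\ge\eta/2$. A state affects the surface only over $B(\xi,\epsilon)$. We call this disc, on the relevant face, the \emph{core}. A state equal to $1$ is a \emph{dent}.

\begin{lemma}\label{lem:reach}
$\reach(\M_\sigma)\ge1$.
\end{lemma}

\begin{proof}
The Hessian of a radial function $\phi(|x|)$ has eigenvalues among $\phi''(s)$ and $\phi'(s)/s$, where $s=|x|$. On $B(x_j,\ell)$ the term $\psi$ contributes eigenvalues in $[-1/R-b,-1/R]$, and the sites contribute eigenvalues in $[-b,a]$. The sum lies in $[-1,1]$. For $\ell\le|x-x_j|\le2\ell$, the eigenvalues are at most $(R^2-\ell^2)^{-1/2}\le1$ in absolute value. Hence $\nabla F_\pm$ is 1-Lipschitz, and Taylor's inequality gives \eqref{eq:fed} for two points of the same face.

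The convex body $K_{R_0}$ is a union of balls of radius $R_0$, so its boundary satisfies \eqref{eq:fed} with $\tau=R_0$. Two points of $\M_\sigma$ at distance less than $\eta/4$ lie on the same face, or else both lie on the unmodified part. So \eqref{eq:fed} holds for such pairs. The modification moves points and unit normals by $O(\ell)$. For all other pairs we therefore have $2|\pi_x^\perp(y-x)|/|y-x|^2\le1/R_0+O(\ell)\le1$.
\end{proof}

Let $m_j\in\{0,1,2\}$ be the number of faces on which cap $j$ has a dent. The next lemma says that the diagram counts the dented caps.

\begin{lemma}\label{lem:count}
Fix $m\in\{1,2\}$. Let $\sigma$ and $\sigma'$ be configurations in which every $m_j$ is $0$ or $m$, and suppose that they have $k$ and $k'$ dented caps, with $k<k'$. Then
\[
\HH(\M_\sigma,\M_{\sigma'})\ge(1-\eta)w,\qquad W_\infty(\cP(\M_\sigma),\cP(\M_{\sigma'}))\ge(m/2-8\eta)w .
\]
\end{lemma}

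\begin{proof}
We first study $g=d_{\M_\sigma}$ on $\R^{d+1}$, for any configuration. Let $\Omega$ be the open region enclosed by $\M_\sigma$. Put $\Omega_j=\{(y,z)\in\Omega:|y-x_j|<2\ell\}$ and $c_j=(x_j,0)$. We establish three facts.

\emph{(1) We have $g\le R_0$ on $\Omega\setminus\bigcup_j\Omega_j$, and $g(c_j)\ge R$ if $m_j=0$.}

The first claim holds because the vertical chords of this region have length at most $2R_0$. For the second, take $(y,z)$ in the open ball $B(c_j,R)$ and put $s=|y-x_j|$. If $s\le2\ell$, then $|z|<\psi(s)\le F_\pm(y)$. If $s>2\ell$, then by \eqref{eq:psi},
\[
(s-2\ell)^2+z^2\le s^2+z^2-4\ell^2<R_0^2,
\]
so the point is interior to $K_{R_0}$. In both cases it lies in $\Omega$.

\emph{(2) The points of $\Omega_j$ with $g>R-2w$ lie in a single component of $\{g>R-3w\}$.}

Translate so that $x_j=0$. Let $p=(y,z)$ be such a point, and put $s=|y|$. We have $g(p)\le\min\{F_+(y)-z,F_-(y)+z\}$. By \eqref{eq:psi}, this forces $s<\ell$ and $z=o(1)$. Write $y=se$ with $|e|=1$. The points $q_\pm=(\ell e,\pm\psi(\ell))$ belong to $\M_\sigma$, and
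\begin{equation}\label{eq:ring}
|p-q_\pm|^2\le R^2-\ell s\mp2\psi(\ell)z+z^2 .
\end{equation}
With the sign chosen according to $z$, the right side is at most $R^2-\ell s-|z|$. Since $g(p)^2>R^2-6w$, we get
\begin{equation}\label{eq:trap}
\ell s+|z|\le6w,\qquad |p|^2\le18\eta^2w+36w^2\le\eta w .
\end{equation}
Let $p'$ be another such point, and let $p_\lambda=(1-\lambda)p+\lambda p'$ with $0\le\lambda\le1$. For every $q$,
\[
|p_\lambda-q|^2=(1-\lambda)|p-q|^2+\lambda|p'-q|^2-\lambda(1-\lambda)|p-p'|^2 .
\]
Hence $g(p_\lambda)^2>(R-2w)^2-\eta w>(R-3w)^2$, which proves (2).

\emph{(3) We have $g\le R-(m_j/2-7\eta)w$ on $\Omega_j$.}

It suffices to consider $p$ as in (2). If the top face has a dent at $\xi$, then $q=(\xi,\psi(|\xi|)-w)$ belongs to $\M_\sigma$, and $|q|^2=R^2-2Rw+o(w)$. By \eqref{eq:trap}, $2|\langle y,\xi\rangle|\le12\eta w$. Therefore
\[
g(p)^2\le|p-q|^2\le R^2-2Rw-2Rz+14\eta w .
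\]
If the top face has no dent, \eqref{eq:ring} gives the same bound without the term $-2Rw$. The bottom face gives these bounds with $z$ replaced by $-z$. Averaging the two faces yields $g(p)^2\le R^2-Rm_jw+14\eta w$, and (3) follows.

We now compare the two configurations. Some cap $j$ is dented in $\sigma'$ and not in $\sigma$. The point of $\M_{\sigma'}$ over the center of that dent is at distance $R-w+o(w)$ from $c_j$. By (1), $\M_\sigma$ misses the open ball $B(c_j,R)$. This proves the Hausdorff bound.

The offsets are compact and semialgebraic, so Alexander duality applies. It identifies $H_d(\M_\sigma^r)$ with the locally constant functions on $\{g>r\}$ modulo constants, and the maps induced by inclusion with restriction. For $R_0\le r\le r'$, the rank $\rk_{\M_\sigma}(r,r')$ is thus the number of components of $\{g>r\}$ that meet $\{g>r'\}$, minus one.

The part of $\{g>r\}$ outside $\Omega$ forms exactly one of these components. Indeed, $K_{R_0}\subset\overline\Omega\subset K_{R+o(1)}$, so such a point lies outside the convex hull of $\M_\sigma$. It can then be moved to infinity along a ray on which $g$ increases. Hence the rank counts only the components inside $\Omega$.

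Put $\theta=(m/2-8\eta)w$. By (1),
\[
\rk_{\M_\sigma}(R_0,\ R-\eta w)\ge J-k .
\]
Since $R_0+\theta\le R-3w$, facts (1), (2) and (3) applied to $\sigma'$ give
\[
\rk_{\M_{\sigma'}}(R_0+\theta,\ R-\eta w-\theta)\le J-k' .
\]
By \eqref{eq:rank}, the bottleneck distance is at least $\theta$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to obtain the factor $1-O(\eta)$ for all small $\eta$. Put $f'=(1+\eta)f$. By \eqref{eq:range}, $f'\vol(\partial K_R)<1$ for small $\eta$. So there is a law $\mu$ on $\partial K_{R_0}$ with density $f'$ on the faces and constant density at least $f'$ on the rim.

Let $P_\sigma$ be the image of $\mu$ under the vertical map onto $\M_\sigma$. This map has Jacobian $1+o(1)$. With Lemma~\ref{lem:reach}, it follows that $P_\sigma\in\cQ(1,\rho)$. Each core has mass $p=f'\omega_d\epsilon^d$. Unless stated otherwise, we choose $\epsilon$ so that $p=(1-\eta)(\log n)/n$. Then
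\begin{equation}\label{eq:w}
w=(1-O(\eta))\,2r_n,\qquad(1-p)^n\sim n^{-1+\eta}.
\end{equation}

Consider $N$ disjoint sets of mass $p$, and let $Z$ be the number that contain no observation. The emptiness indicators are negatively correlated, so $\operatorname{Var}Z\le\E Z$. If $N=n^{1-o(1)}$, then
\begin{equation}\label{eq:Z}
\E Z=N(1-p)^n\to\infty,\qquad Z/\E Z\to1\ \text{in probability}.
\end{equation}

\emph{Case (a).} Fix $J$ and let $\ell=1/\log n$. Place $N=n^{1-o(1)}$ sites in each cap. Let $P_0$ be the law with no dents. For $0\le k\le J$, let $\Sigma_k$ consist of the configurations with exactly one dent on each face of each of the first $k$ caps, and no others.

For $\sigma\in\Sigma_k$, let $Q_\sigma$ be $P_0$ conditioned to avoid the $2k$ dented cores. It is carried by $\M_\sigma$. The law $(1-n^{-2})Q_\sigma+n^{-2}P_\sigma$ has support $\M_\sigma$ and belongs to $\cQ(1)$. Its $n$-fold product is within $1/n$ of $Q_\sigma^n$ in total variation. By honesty,
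\[
Q_\sigma^n\bigl(\cP(\M_\sigma)\in\cC_n\bigr)\ge1-\alpha-o(1),
\]
uniformly in $\sigma$. The average of $Q_\sigma^n$ over $\Sigma_k$ has density
\[
\frac{Z_1\cdots Z_{2k}}{N^{2k}(1-2kp)^n}
\]
with respect to $P_0^n$. Here the $Z_i$ count the empty cores on each face of each of the first $k$ caps. By \eqref{eq:Z} and $np^2\to0$, this density tends to $1$ in probability. It has mean one, so it also tends to $1$ in $L^1$.

Let $E_k$ be the event that $\cC_n$ contains $\cP(\M_\sigma)$ for some $\sigma\in\Sigma_k$. We have shown that $P_0^n(E_k)\ge1-\alpha-o(1)$. Let $\Delta$ be the event that $\diam\cC_n\ge(1-8\eta)w$. By Lemma~\ref{lem:count} with $m=2$,
\[
\sum_{k=0}^J\mathbf 1_{E_k}\le1+J\,\mathbf 1_\Delta .
\]
Taking expectations gives $P_0^n(\Delta)\ge1-\alpha-\alpha/J-o(1)$. Since $J$ is arbitrary, (a) follows from \eqref{eq:w}.

\emph{Cases (b) and (c).} Let $\ell=L\epsilon/\eta$. Take $J=n^{1-o(1)}$ caps, each with a single site at its center. As a prior, give the top sites independent fair states and leave the bottom face without dents. Generate the data by drawing $Y_1,\dots,Y_n$ from $\mu$ and lifting them to $\M_\sigma$.

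Condition on the $Y_i$ and on the states of the occupied top cores. This determines the data. The states of the $Z$ empty top cores remain independent and fair. So every value of the number $k$ of dented caps has conditional probability at most $\min\{1,Z^{-1/2}\}$.

By Lemma~\ref{lem:count} with $m=1$, a set of manifolds with diameter less than $(1-\eta)w$ contains members of the family with only one value of $k$. The same is true of a set of diagrams with diameter less than $(1/2-8\eta)w$. By \eqref{eq:Z}, under the prior,
\begin{equation}\label{eq:small}
\PP\bigl(\cC_n\text{ contains the target and its diameter is below this threshold}\bigr)\to0 .
\end{equation}
With honesty and \eqref{eq:w}, this proves (b), and it proves (c) with $\kappa=1/2$.

Finally, repeat the argument with the same fair state on both faces of each cap. Choose $\epsilon$ so that the two cores of a cap have total mass $(1-\eta)(\log n)/n$, and let $Z$ count the caps with both cores empty. Now $w=(1-O(\eta))\,4^{-1/d}\,2r_n$. Lemma~\ref{lem:count} with $m=2$ gives \eqref{eq:small} with threshold $(1-8\eta)w$. This proves (c) with $\kappa=4^{-1/d}$.
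\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
Apply \eqref{eq:small} to the ball of radius $(1-\eta')\kappa r_n$ around an estimator, where $\eta'>0$ is fixed and $\eta$ is small enough. Under the prior, the loss exceeds this radius with probability tending to one. This gives both lower bounds.

For the upper bounds, fix $\eta\in(0,1)$ and let $u_1=\tau\min\{c,\eta/200\}$. On the event $G=\{t\le(1+\eta)u_1\}$, the loss is at most $(1+\eta)t^2/(4\tau)$. Integrating \eqref{eq:tail} gives
\[
\E[t^2;G]\le(1+\eta)^2\eps_n^2\Bigl(1+\frac C{\log n}\int_1^\infty2s\,n^{1-s^d}\,ds\Bigr)=(1+\eta)^2\eps_n^2(1+o(1)).
\]
The complement of $G$ has exponentially small probability. On it the loss is at most $\tau+\diam\M$. This is bounded over $\cQ(\tau,\rho)$, because $\M$ is connected and is covered by a bounded number of balls of radius $\tau$. Now let $\eta\to0$.
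\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let $\tau_0=\reach(\M)$. By \eqref{eq:fed} and Lemma~\ref{lem:net}(i), $\hat\tau\ge\tau_0$. Since \eqref{eq:fed} characterizes the reach, there are $p\ne q$ in $\M$ with
\[
\frac{|q-p|^2}{2|\pi_p^\perp(q-p)|}<\frac{\tau_0}{1-\eta}.
\]
Suppose that $\cS_n$ meets every component and that $t\le t_0$, for a small $t_0$ depending on $\M$ and $\eta$. By Lemma~\ref{lem:net}, there are $x,y\in A$ within $2t_0$ of $p$ and $q$, and $\hat\pi_x$ is close to $\pi_p$. By continuity, $\hat\tau<\tau_0/(1-\eta)$. Hence
\[
(1-\eta)\tau_0\le(1-\eta)\hat\tau\le\tau_0
\]
outside an event of probability $O(e^{-cn})$, by \eqref{eq:tail} and the last part of the proof of Theorem~\ref{thm:cover}. Inequality \eqref{eq:cover} is deterministic, so it holds for this data-dependent bound on the reach. The bound on $\hat c$ follows from \eqref{eq:tail} with $\tau=\tau_0$.

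If $k>d$, every $k$-dimensional subspace contains a unit vector orthogonal to $T_x$. The computation \eqref{eq:angle} then gives $\gamma_k(x)\ge2\tau_0$. Also $\min_x\gamma_d(x)\le t$. So, for large $n$, $\hat d=d$ unless $t>1/\log n$. The probability of this event is bounded by \eqref{eq:tail}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For a noiseless sample from a closed manifold, the smallest asymptotic radius of an honest confidence set for the diagram is $r_n$. This radius does not depend on the level, and it can be attained with certain coverage when the manifold is connected. Several questions remain.
\begin{enumerate}
\item[(1)] When $\rho$ is known, the best constant for the diagram lies between $\kappa_d/16$ and $1/16$. We have not determined it, and it may depend on the codimension.
\item[(2)] The set $\hM$ is explicit, but we have not studied how to compute its diagram efficiently. We have also not studied how large $n$ must be for $\hat c$ to be close to $r_n$.
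\item[(3)] Smoother manifolds can be estimated at faster rates \citep{al19}. We do not know the exact constants there.
\item[(4)] Step 2 relies on the absence of a boundary and of noise. A different certificate is needed when either is present.
\end{enumerate}

\end{document}
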